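\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\capa}{\mathsf{Cap}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Proof that Nested Collision Finding Needs Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hao, Huang and Liu proved classical and quantum time-space tradeoffs for nested collision finding, a problem whose output is short. We give a short, self-contained proof of both tradeoffs. The quantum bound comes out slightly stronger, and neither bound needs an upper limit on the space.

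The original proof removes the quantum memory through alternating measurements and a chain of conditioned experiments. We replace that argument by one application of Markov's polynomial inequality. Under noise, a block of queries is very nearly a bounded low-degree polynomial in the noise rate, and the derivative of this polynomial bounds what the block can record from any memory state.
\end{abstract}

\section{Introduction}

How can a lower bound detect memory when the answer is only a few bits long? The usual route to a time-space tradeoff cuts the computation into blocks and guesses the $S$ bits or qubits that enter each block \cite{BC82,KSW07,HM23}. The guess costs a factor $2^S$. This is affordable if the block must achieve something exponentially unlikely, such as printing many correct answers. A short output offers no such event.

Hao, Huang and Liu \cite{HHL26} supplied one by using two oracles. The first oracle singles out a sparse set of inputs to the second, and the queries to the second are treated as a long output. Classically this leads quickly to a tradeoff. Quantumly, the blocks write into a common database and interfere, so their tail bounds do not combine by a union bound. The proof in \cite{HHL26} therefore passes to expectations and handles the memory with an alternating-measurement game \cite{MW05}. That in turn calls for query bounds that start from conditioned, nonempty databases. These steps account for most of the proof, which suggests a question.

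\begin{center}
\emph{Is it enough, after all, to guess the memory?}
\end{center}

We show that it is.

\subsection{Our results}

\begin{definition}[$\ell$-Nested Collision Finding {\cite[Definition 6.1]{HHL26}}]
Fix a constant $\ell\ge2$. Let $H:[M]\to[N]$ and $G:[M]^\ell\to[N_0]$ be independent uniformly random oracles, and let $y\in[N]$ be a target independent of them. A tuple $x\in[M]^\ell$ is \emph{good} if $x_1<\dots<x_\ell$ and $\sum_iH(x_i)\equiv y\pmod N$. The task is to output distinct good tuples $x,x'$ with $G(x)=G(x')$.
\end{definition}

\subsubsection*{The quantum tradeoff.}

\begin{theorem}[Main quantum theorem]\label{thm:quantum}
If a quantum algorithm with $S=\Omega(\log N)$ qubits and $T$ queries solves $\ell$-Nested Collision Finding with constant probability, then
\[
S^{\ell/2}\,T=\Omega\Bigl(N^{\frac1{2(\ell+1)}}N_0^{\frac14}\Bigr).
\]
\end{theorem}

This implies \cite[Theorem 1.1]{HHL26}, which has $S^{(\ell+1)/2}$ on the left and also assumes $S=O(N^{1/((\ell+1)(2\ell+1))})$. No logarithmic factors are hidden, and $M$ and $N_0$ are arbitrary.

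\subsubsection*{The classical tradeoff.}

\begin{theorem}[Main classical theorem]\label{thm:classical}
If a classical algorithm with $S=\Omega(\log N)$ bits and $T$ queries solves $\ell$-Nested Collision Finding with constant probability, then
\[
S^{\frac{\ell^2-1}{2\ell}}\,T=\Omega\Bigl(N^{\frac1{2\ell}}N_0^{\frac12}\Bigr).
\]
\end{theorem}

This is \cite[Theorem 1.3]{HHL26} without the assumption $S=O(N^{1/(\ell^2-1)})$. The separations between bounded and unbounded space in that paper follow by comparison with the algorithms of its Section 6.

\subsection{Discussions and open questions}

\paragraph{What is simpler.}
We import two classical results: Markov's polynomial inequality and the sunflower lemma. Lemma~\ref{lem:block} takes the place of the whole advice argument in \cite[Section 8]{HHL26}. As a result, every query bound we need starts from the empty database, and all of them follow from one estimate for a rank-one operator (Lemma~\ref{lem:toggle}). We need no induction on $\ell$, and we do not split $G$ into bits.

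\paragraph{What is lost.}
Our bound on the number of recorded good tuples is quadratic in the number of blocks, while the classical bound is linear. We do not know whether a linear bound holds quantumly. It would improve Theorem~\ref{thm:quantum}.

\subsection{Related work}

The problem and the overall plan are due to \cite{HHL26}: let $G$ record the good tuples, bound their expected number, and combine blocks by a hybrid argument. Lemmas~\ref{lem:outer} and~\ref{lem:add} are short versions of steps in its Sections 5 and 9. Our classical proof follows theirs, which is related to work of Dinur \cite{Din20}. The compressed oracle is Zhandry's \cite{Zha19}. Lemma~\ref{lem:toggle} is a simple case of the transition and commutator bounds of \cite{CFHL21,DFMS22}, and the recurrence in Lemma~\ref{lem:qpack} is the one used in \cite{LZ19,HM23}.

Markov-type inequalities are a known way to bound influences and Laplacians of bounded low-degree functions \cite{FHKL16,EI20}. Hhan, Jo and Liu \cite{HJL26} treat quantum advice through operator norms, and they use Markov's inequality for reprogramming. The closest precedent for Lemma~\ref{lem:block} is Lemma 5.7 of Ding, Dong, Liu, Wu, Yang and Zhandry \cite{DDL26}, which applies Markov's inequality to a Taylor approximation of a noisy block. Our contribution is to truncate according to the number of good tuples recorded. The truncation error is then the probability of a long-output event, which survives guessing the memory.

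The main theorem of \cite{DDL26} is a tradeoff for ordinary collision finding, proved with trace moments, random puncturing and the Golden--Thompson inequality. Applied to $G$, it gives $T^{5/2}S=\Omega(N_0)$. This implies the bound of Theorem~\ref{thm:quantum} when $N_0\ge N^{10/(3(\ell+1))}$, but it does not involve $N$ and does not cover the full range. Gao, Ji and Xie \cite{GJX26} obtain a tradeoff for a decision problem by citing the capacity bound of \cite{HHL26}. Theorem~\ref{thm:cap} is our version of that bound.

\section{Technical overview}

We describe the quantum proof. Simulate $G$ by a compressed oracle, and call the expected number of good tuples in its database the \emph{capacity}.

\paragraph{A collision needs capacity (step 1).}
If the capacity never exceeds $V$, the success probability is $O(T^2(V+1)/N_0)$.

\paragraph{A block with a fixed input records little (step 2).}
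A block of $q\approx N^{1/(\ell+1)}$ queries, started in a fixed state, records more than $K=O(S^\ell)$ good tuples with probability at most $2^{-5S}$.

\paragraph{Removing the memory (step 3).}
View the block as an isometry $F$ that depends on the oracles. Resample $G$ at each good tuple with probability $1-\rho$, and average $F$. The result is a matrix polynomial in $\rho$ with norm at most $1$ on $[0,1]$. Its coefficient of $\rho^k$ is the part of $F$ that records $k$ good tuples. By step 2, the coefficients beyond degree $K$ are negligible even after summing over all $2^S$ basis inputs. Markov's inequality then bounds the derivative at $\rho=1$ by $O(K^2)$. This is a bound in operator norm, so it covers every memory state, however that state depends on the oracles.

\paragraph{Combining the blocks (step 4).}
By the product rule, each block adds $O(K)$ to the square root of the capacity. Hence $V=O(K^2T^2/q^2)$, and step 1 gives $K^2T^4=\Omega(q^2N_0)$.

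\section{Preliminaries}

Write $[n]=\{0,\dots,n-1\}$, and let $\norm{\cdot}$ be the Euclidean or operator norm. We take $N$ large. Padding the memory changes $S$ by at most a constant factor, so we assume $2^S\ge N$. By averaging, we fix the target $y$. Let $Y_H$ be the set of good tuples, each regarded also as an $\ell$-subset of $[M]$.

\begin{lemma}[Markov's inequality \cite{Mar90}]\label{lem:markov}
A real polynomial $R$ of degree at most $K$ satisfies $|R'(1)|\le2K^2\max_{0\le\rho\le1}|R(\rho)|$.
\end{lemma}

The same holds in operator norm for matrix coefficients: apply the lemma to $\operatorname{Re}\langle v,R(\rho)v'\rangle$ for unit vectors $v,v'$.

\begin{lemma}[Sunflower lemma \cite{ER60}]
Among more than $\ell!\,(r-1)^\ell$ distinct sets of size $\ell$, there are $r$ sets whose pairwise intersections all coincide.
\end{lemma}

For $1\le j\le\ell$ and $s\in[N]$, an \emph{$(r,j,s)$-packing} is a family of $r$ pairwise disjoint $j$-subsets of $[M]$, on each of which $H$ sums to $s$ modulo $N$. Deleting the common part of a sunflower of good tuples leaves a packing. This gives the following.

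\begin{corollary}\label{cor:sun}
Let $r\ge2$. If $B\subseteq[M]$ contains more than $\ell!\,r^\ell$ good tuples, then it contains an $(r,j,s)$-packing for one of the $\ell N$ pairs $(j,s)$.
\end{corollary}

\section{The model of computation and the compressed oracle}

\paragraph{Algorithms.}
A classical algorithm has at most $2^S$ memory states at each time, and its final state determines its output. We fix its coins by averaging.

A quantum algorithm alternates queries with arbitrary oracle-independent channels on $S$ qubits, and ends with a measurement. A query is a unitary $\sum_x\ket x\bra x\otimes U_{x,f(x)}$. Here $x$ ranges over the addresses of both oracles, $f(x)$ is the oracle value at $x$, and the $U_{x,z}$ are fixed unitaries. This covers standard, phase and controlled queries.

Replace each channel by an isometry whose environment is never touched again. The state after $t$ queries is then a unit vector $\psi_t(H,G)$, with $\psi_0$ independent of the oracles. A \emph{block} of consecutive queries, with the isometries that follow them, is an isometry $F(H,G)$ whose \emph{domain} has dimension $2^S$. We write $F\psi$ for $(F\otimes I)\psi$, where $I$ acts on the earlier environments.

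\paragraph{Compression.}
Let $f:X\to[n]$ be uniformly random. We will take either $f=G$ with $H$ fixed, or $f=H$ with $G$ simulated by the algorithm. Give each $x\in X$ a \emph{cell} with orthonormal basis $\ket\bot,\ket0,\dots,\ket{n-1}$. A basis state of all the cells is a \emph{database} $D$, which we view as a partial function with domain $\dom D=\{x:D(x)\ne\bot\}$. Put
\[
\ket u=n^{-1/2}\sum_{z\in[n]}\ket z,\qquad \ket w=\ket\bot-\ket u,\qquad C=I-\ket w\bra w .
\]
The reflection $C$ exchanges $\ket\bot$ and $\ket u$. The \emph{compressed form} of a state $\psi(f)$ is
\[
C^{\otimes X}\,n^{-|X|/2}\sum_f\psi(f)\otimes\ket f .
\]
A \emph{toggle} applies $C$ to one cell, or to none, as selected by the algorithm's registers. We use three facts, all going back to \cite{Zha19}.

\begin{description}
\item[(F1) Evolution.] The database starts empty. On address $x$, a query involves only cell $x$, so the other copies of $C$ cancel. The query thus becomes a toggle at $x$, a unitary controlled by $D(x)$ (the identity if $D(x)=\bot$), and a second toggle at $x$. Only toggles change the distribution of $D$, and $|\dom D|\le t$ after $t$ queries.

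\item[(F2) Readout.] Suppose the output names a set $B$ of at most $b$ addresses. Toggle each of them once, using $b$ toggles. The output and the cells in $B$ are now distributed exactly as the output and $f|_B$. Indeed, applying $C$ to the other cells would undo the compression without affecting these registers.

\item[(F3) Counting.] Let $E_x$ average a vector- or matrix-valued function of $f$ over the value $f(x)$. The $E_x$ are commuting orthogonal projections. For $Y\subseteq X$, define
\[
\Delta=\sum_{x\in Y}(I-E_x),
\]
and write $\psi=\sum_k\psi^{(k)}$ with $\Delta\psi^{(k)}=k\psi^{(k)}$. Before compression, $E_x$ acts as $\ket u\bra u$ on cell $x$, and afterwards it acts as $\ket\bot\bra\bot$. So $\Delta$ becomes the observable $|Y\cap\dom D|$, and
\[
\Pr\bigl[\,|Y\cap\dom D|=k\,\bigr]=\E_f\norm{\psi^{(k)}(f)}^2 .
\]
\end{description}

From now on, (F3) is used with $f=G$ and $Y=Y_H$. Let $G^x$ be $G$ with its value at $x$ resampled independently.

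\begin{definition}[Capacity]
For a state $\psi(H,G)$ and fixed $H$, let $\capa_H(\psi)$ be the mean of $|Y_H\cap\dom D|$. By (F3),
\begin{equation}\label{eq:cap}
\capa_H(\psi)=\E_G\langle\psi,\Delta\psi\rangle=\frac12\sum_{x\in Y_H}\E\,\norm{\psi(H,G)-\psi(H,G^x)}^2 .
\end{equation}
Put $\capa(\psi)=\E_H\capa_H(\psi)$.
\end{definition}

The next lemma is our only estimate on the compressed oracle.

\begin{lemma}[One toggle]\label{lem:toggle}
Let $\cP$ be a set of databases that is closed under adding entries, and let $P$ be its projector. Let $\gamma(D)\ge0$ be nondecreasing as entries are added. Suppose that
\[
\Pr_{z\in[n]}\bigl[D\cup\{(x,z)\}\in\cP\bigr]\le\gamma(D)\qquad\text{for all }D\notin\cP,\ x\notin\dom D .
\]
Then every toggle $\tau$ and every vector $\phi=\sum_D\phi_D\otimes\ket D$ satisfy
\[
\norm{P\tau(I-P)\phi}^2\le2\sum_D\gamma(D)\norm{\phi_D}^2 .
\]
\end{lemma}

\begin{proof}
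Where no cell is toggled, $P\tau(I-P)=0$. Split the rest of the space according to the toggled address $x$ and the contents $D_0$ of the other cells, with $D_0(x)=\bot$. These subspaces are orthogonal, and on each of them $P$ and $\tau$ act on cell $x$ alone.

If $D_0\in\cP$, then $I-P$ vanishes on the subspace. Otherwise $P\ket\bot=0$, so $\norm{P\ket w}^2=\norm{P\ket u}^2\le\gamma(D_0)$. Since $\norm{\ket w}^2=2$, the operator
\[
PC(I-P)=-P\ket w\bra w(I-P)
\]
has squared norm at most $2\gamma(D_0)$. Finally, $\gamma(D_0)\le\gamma(D)$ for every database $D$ in the subspace.
\end{proof}

We apply it together with the triangle inequality
\begin{equation}\label{eq:tri}
\norm{P\tau\phi}\le\norm{P\phi}+\norm{P\tau(I-P)\phi}.
\end{equation}

\section{A nested collision requires large capacity}

\begin{lemma}\label{lem:outer}
If $\capa(\psi_t)\le V$ for $0\le t\le T$, then the success probability is at most $8(T+1)^2(V+1)/N_0$.
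\end{lemma}

\begin{proof}
Fix $H$, let $p_H$ be the success probability given $H$, and compress $G$. Let $\cP$ consist of the databases that assign the same value to two good tuples. Lemma~\ref{lem:toggle} applies with $\gamma(D)=|Y_H\cap\dom D|/N_0$. By (F2), after toggling the two output tuples, the database lies in $\cP$ with probability at least $p_H$.

The toggles come in $T+1$ pairs, one for each query and one for the readout. Number the pairs $t=0,\dots,T$. Before the first toggle of pair $t$, the mean of $|Y_H\cap\dom D|$ is $\capa_H(\psi_t)$. Before the second, it is larger by at most $1$, since only the toggled cell has been touched. The empty database is not in $\cP$, so \eqref{eq:tri} gives
\[
\sqrt{p_H}\le\sum_{t=0}^T2\sqrt{2(\capa_H(\psi_t)+1)/N_0}.
\]
Square, apply Cauchy--Schwarz, and average over $H$.
\end{proof}

\section{The time bound for finding many good tuples}

In this section the algorithms have unbounded space and start in a state independent of the oracles.

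\subsection{The classical bound}

\begin{lemma}\label{lem:cpack}
Consider a deterministic algorithm with at most $t$ queries, and put $m=\ell t$. Let $B$ be the set of points of $[M]$ that occur in its queries to either oracle. The expected number of good tuples inside $B$ is at most $m^\ell/N$, and $B$ contains an $(r,j,s)$-packing with probability at most $(m^\ell/N)^r/r!$.
\end{lemma}

\begin{proof}
Fix $G$, and reveal $H(x)$ when $x$ first enters $B$. The revealed values form an initial segment of a sequence of $m$ independent uniform values. A fixed nonempty set of positions has a prescribed sum with probability $1/N$, independently for disjoint sets. There are at most $m^\ell$ sets of $\ell$ positions, and at most $m^{\ell r}/r!$ families of $r$ disjoint $j$-sets of positions.
\end{proof}

\subsection{The quantum bound}

\begin{lemma}\label{lem:qpack}
Suppose a quantum algorithm makes at most $t$ queries to $H$ and outputs a set $B$ of at most $b$ points. Put $m=2t+b$. Then $B$ contains an $(r,j,s)$-packing with probability at most $(2m^{\ell+1}/N)^r/(r!)^2$.
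\end{lemma}

\begin{proof}
Compress $H$ and read out $B$, using $m$ toggles in all. Let $P_k$ project onto the databases that contain $k$ pairwise disjoint $j$-sets, each with values summing to $s$. Let $a_{i,k}$ be the norm of the image of the state under $P_k$ after $i$ toggles. By (F2), the probability in question is at most $a_{m,r}^2$.

A toggle $\tau$ changes one cell, which lies in at most one of the disjoint sets. Hence
\[
P_k\tau(I-P_k)=P_k\tau(I-P_k)P_{k-1}.
\]
A new entry can raise the number of disjoint sets only by completing a $j$-set of sum $s$ with $j-1$ old entries. So Lemma~\ref{lem:toggle} applies with $\gamma(D)=(|\dom D|+1)^{\ell-1}/N$, which is at most $m^{\ell-1}/N$ before each toggle. With $\beta=\sqrt{2m^{\ell-1}/N}$, inequality \eqref{eq:tri} gives
\[
a_{i,k}\le a_{i-1,k}+\beta\,a_{i-1,k-1}\qquad(i,k\ge1).
\]
Since $a_{i,0}=1$ and $a_{0,k}=0$ for $k\ge1$, we get $a_{m,r}\le\binom mr\beta^r\le(m\beta)^r/r!$.
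\end{proof}

For a sufficiently large integer $c=c(\ell)$, set
\[
q=\bigl\lceil N^{1/(\ell+1)}\bigr\rceil,\qquad K=\ell!\,(cS)^\ell .
\]
Note that $q\le N\le2^S$.

\begin{corollary}\label{cor:few}
If a quantum algorithm makes at most $q$ queries to $H$ and outputs a set of at most $q$ tuples, then more than $K$ of them are good with probability at most $2^{-5S}$.
\end{corollary}

\begin{proof}
Let $B$ be the set of coordinates of the tuples, and take $r=cS$. In Lemma~\ref{lem:qpack} we have $m=(\ell+2)q$, so $2m^{\ell+1}/N\le A:=2(2\ell+4)^{\ell+1}$. By Corollary~\ref{cor:sun} and $r!\ge(r/e)^r$, the probability is at most
\[
\ell N\,(e^2A/r^2)^r\le\ell\,2^S\,2^{-cS}\le2^{-5S}. \qedhere
\]
\end{proof}

\section{The time-space bound for recording good tuples}

\subsection{The classical bound}

\begin{theorem}\label{thm:ccap}
Let $W$ be the number of distinct good tuples on which a deterministic algorithm with $S$ bits and $T$ queries calls $G$. Then $\E W=O\bigl(S^\ell\,T/(SN)^{1/\ell}\bigr)$.
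\end{theorem}

\begin{proof}
Put $q'=\lceil(SN)^{1/\ell}\rceil$, so that $(\ell q')^\ell/N\le(2\ell)^\ell S$. If $T\le q'$, Lemma~\ref{lem:cpack} gives
\[
\E W\le(\ell T)^\ell/N\le(2\ell)^\ell\,S\,T/q' .
\]
Otherwise, cut the algorithm into at most $2T/q'$ blocks of at most $q'$ queries. Take $r=c'S$ for a large integer $c'=c'(\ell)$. Apply Corollary~\ref{cor:sun} and Lemma~\ref{lem:cpack}, with a union bound over the $2^S$ starting states. A block queries more than $\ell!\,r^\ell$ distinct good tuples with probability at most
\[
2^S\,\ell N\,\bigl(e(2\ell)^\ell/c'\bigr)^{c'S}\le2^{-2S}\le1/q' .
\]
It never queries more than $q'$ of them, so it contributes at most $\ell!\,r^\ell+1$ to $\E W$.
\end{proof}

\subsection{The quantum bound}

\begin{theorem}\label{thm:cap}
A quantum algorithm with $S$ qubits satisfies $\capa(\psi_t)\le5K^2\lceil t/q\rceil^2$ for every $t$.
\end{theorem}

The proof consists of two lemmas. The first is the only place where the space bound is used.

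\begin{lemma}[One block]\label{lem:block}
A block $F$ of at most $q$ queries satisfies $\E_{H,G}\norm{(\Delta F)(H,G)}\le5K^2$.
\end{lemma}

\begin{proof}
Write $F=\sum_kF^{(k)}$ as in (F3). For a standard basis vector $v$ of the memory, consider the following algorithm with oracle $H$. It runs the block on $v$, simulates $G$ by a compressed oracle, measures the database, and outputs its domain. This algorithm makes at most $q$ queries and outputs at most $q$ tuples. By (F3), exactly $k$ of them are good with probability $\E_{H,G}\norm{F^{(k)}v}^2$.

It follows that $F^{(k)}=0$ for $k>q$. For $k>K$, Corollary~\ref{cor:few} gives
\[
\E\norm{F^{(k)}}^2\le\sum_v\E\norm{F^{(k)}v}^2\le2^S\cdot2^{-5S}\le q^{-4}.
\]
Therefore $\eta=\sum_{K<k\le q}\norm{F^{(k)}}$ satisfies $\E\eta\le1/q$.

Now fix $H$ and $G$. For $0\le\rho\le1$,
\[
\sum_k\rho^kF^{(k)}=\Bigl(\prod_{x\in Y_H}\bigl(\rho I+(1-\rho)E_x\bigr)\Bigr)F,
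\]
because the product acts as $\rho^k$ wherever exactly $k$ of the projections $E_x$ vanish. The right side, evaluated at $(H,G)$, is an average of isometries and has norm at most $1$. So the polynomial $R(\rho)=\sum_{k\le K}\rho^kF^{(k)}(H,G)$ has norm at most $1+\eta$ on $[0,1]$. By Lemma~\ref{lem:markov},
\[
\norm{(\Delta F)(H,G)}=\Bigl\lVert R'(1)+\sum_{K<k\le q}kF^{(k)}(H,G)\Bigr\rVert\le2K^2(1+\eta)+q\eta .
\]
The expectation of the right side is at most $4K^2+1\le5K^2$.
\end{proof}

\begin{lemma}[Adding a block]\label{lem:add}
For every block $F$ and every unit-vector-valued function $\psi(H,G)$,
\[
\sqrt{\capa(F\psi)}\le\sqrt{\capa(\psi)}+\sqrt{\E_{H,G}\norm{\Delta F}} .
\]
\end{lemma}

\begin{proof}
Suppress $H$ from the notation. The product rule reads
\[
(F\psi)(G)-(F\psi)(G^x)=F(G^x)\bigl(\psi(G)-\psi(G^x)\bigr)+\bigl(F(G)-F(G^x)\bigr)\psi(G).
\]
Apply the triangle inequality in the norm $\bigl(\frac12\E\sum_{x\in Y_H}\norm{\cdot}^2\bigr)^{1/2}$. By \eqref{eq:cap}, the left side has norm $\sqrt{\capa(F\psi)}$. The first term on the right has norm $\sqrt{\capa(\psi)}$, since $F(G^x)$ is an isometry.

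For the second term, fix $H$ and $G$ and put $v=\psi(G)$. Both $F(G)v$ and $F(G^x)v$ are unit vectors, so
\[
\tfrac12\norm{F(G)v-F(G^x)v}^2=\operatorname{Re}\bigl\langle F(G)v,\ (F(G)-F(G^x))v\bigr\rangle .
\]
Averaging over the resampled value and summing over $x\in Y_H$ gives
\[
\operatorname{Re}\bigl\langle F(G)v,\ (\Delta F)(G)v\bigr\rangle\le\norm{(\Delta F)(G)} .
\]
Now average over $H$ and $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
We have $\capa(\psi_0)=0$, and $\psi_t$ arises from $\psi_0$ through $\lceil t/q\rceil$ blocks of at most $q$ queries. By the two lemmas, each block adds at most $\sqrt5\,K$ to the square root of the capacity.
\end{proof}

\section{The time-space bound for nested collisions}

Let $p=\Omega(1)$ be the success probability. Without queries we would have $p\le1/N$, so $T\ge1$.

\subsection{The classical bound}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
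At the cost of two more queries, assume that the algorithm calls $G$ on both of its outputs. Fix $H$. A query to a new good tuple receives a fresh uniform answer. If $W'$ good tuples were queried earlier, this answer matches one of theirs with probability at most $W'/N_0$. Since $W'\le W$, Theorem~\ref{thm:ccap} gives
\[
p\le\frac{T\,\E W}{N_0}=O\Bigl(\frac{S^{\ell-1/\ell}\,T^2}{N^{1/\ell}N_0}\Bigr).
\]
Rearrange and take square roots.
\end{proof}

\subsection{The quantum bound}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
A successful run outputs a good tuple. Apply Lemma~\ref{lem:qpack} to the first output tuple, with $G$ simulated and $(r,j,s)=(1,\ell,y)$. It gives $p\le2(2T+\ell)^{\ell+1}/N$. Hence $T=\Omega(q)$, and so $\lceil T/q\rceil=O(T/q)$. Lemma~\ref{lem:outer} and Theorem~\ref{thm:cap} now give
\[
p\le\frac{8(T+1)^2\bigl(5K^2\lceil T/q\rceil^2+1\bigr)}{N_0}=O\Bigl(\frac{S^{2\ell}\,T^4}{N^{2/(\ell+1)}N_0}\Bigr).
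\]
Rearrange and take fourth roots.
\end{proof}

\end{document}
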